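\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dimH}{\operatorname{dim}_{\mathcal H}}

\title{On inscribed polygons and the Hausdorff dimension of Riemann's non-differentiable function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eceizabarrena proved that the curve traced by Riemann's complex non-differentiable function has Hausdorff dimension at most $4/3$, and refined this bound according to the pointwise H\"older exponent. We give short, self-contained proofs of both theorems. By Parseval's identity applied to a step function, a polygon with $N$ sides inscribed in one period of the curve has length $O(N^{1/4})$, and the bound $4/3$ follows at once. The multifractal bound comes from the same computation with a fourth moment. No theta functions, Diophantine approximation or embedding theorems are needed.
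\end{abstract}

\maketitle

\section{Introduction}

\subsection{Riemann's function}

The series
\[
R(x)=\sum_{n=1}^\infty\frac{\sin(n^2x)}{n^2}
\]
became known in 1872, when Weierstrass attributed it to Riemann as a candidate for a continuous function with no derivative. Hardy \cite{Hardy} proved that it has none at irrational multiples of $\pi$, whereas Gerver \cite{Gerver} found rational multiples of $\pi$ where it does have one. Its expansions at rational multiples of $\pi$ were later described by Duistermaat \cite{Duistermaat}, and its pointwise H\"older exponents by Jaffard \cite{Jaffard}.

\subsection{Riemann's function as a trajectory}

De la Hoz and Vega \cite{HV} observed that a corner of a regular polygon evolving by the binormal flow moves along a path very close to the image of
\begin{equation}\label{eq:phi}
\phi(t)=\sum_{k\in\mathbb Z}\frac{e^{-4\pi^2ik^2t}-1}{-4\pi^2k^2},
\end{equation}
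where the term $k=0$ is read as $it$. Banica and Vega \cite{BV} then obtained this curve rigorously as a limit of corner trajectories. This motivates the study of the size of the plane set $\phi(\mathbb R)$.

\subsection{Earlier work on the dimension}

The graph of $R$ has Minkowski dimension $5/4$, by a theorem of Chamizo and C\'ordoba \cite{CC}. For the image of $\phi$, Eceizabarrena \cite{Ece} proved the two theorems below. He derives uniform estimates for $\phi$ near rational points from the transformation law of the Jacobi theta function, and he reaches the other points by continued fractions. His second theorem also relies on Jaffard's formula for the H\"older exponent at irrational points.

The work closest to ours is that of Lind \cite{Lind}, who recently found a shorter route to the bound $4/3$. He estimates the $L^2$ modulus of continuity of Riemann's function by Parseval's identity. He then invokes Terekhin's embedding \cite{Terekhin} of the Besov space $B^{1/p}_{p,1}$ into the functions of bounded $p$-variation, for $p>4/3$, and concludes with the known bound for the dimension of a curve of finite $p$-variation. The passage from an average over translations to an arbitrary partition is contained in Terekhin's theorem. That paper does not treat the multifractal bound or the measure at the exponent $4/3$.

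We also use Parseval's identity, but we apply it to a step function that records the partition. The passage just mentioned is then unnecessary, and no loss in the exponent occurs.

\subsection{Results}

We reprove the main theorem of \cite{Ece}, together with the finiteness of $\mathcal H^{4/3}$ on one period, which is noted in a remark there.

\begin{thm}\label{thm:main}
The function \eqref{eq:phi} satisfies
\[
1\le\dimH\phi(\mathbb R)\le\frac43 .
\]
Moreover, for $0<\delta\le1$ the arc $\phi([0,1/(2\pi)])$ can be covered by $O(\delta^{-4/3})$ discs of radius $\delta$, so its $4/3$-dimensional Hausdorff measure is finite.
\end{thm}

Write $f\in C^\beta(x)$ if $|f(x+u)-P(u)|=O(|u|^\beta)$ as $u\to0$ for some polynomial $P$ of degree at most $\beta$. The H\"older exponent $\alpha_f(x)$ is the supremum of such $\beta$. The multifractal theorem of \cite{Ece} reads as follows.

\begin{thm}\label{thm:multi}
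Let $D_\sigma=\{t\in\mathbb R:\alpha_\phi(t)=\sigma\}$. For every $\alpha\in[1/2,3/4]$,
\[
\dimH\phi(D_\alpha)\le\dimH\phi\Big(\bigcup_{\sigma\le\alpha}D_\sigma\Big)\le\frac{4\alpha-2}{\alpha}.
\]
\end{thm}

\subsection{Auxiliary geometric result: the length of inscribed polygons}

It is convenient to rescale and work with
\begin{equation}\label{eq:Phi}
\Phi(x)=\frac{2\pi}{i}\,\phi\Big(\frac{x}{2\pi}\Big)=\sum_{k\in\mathbb Z}\int_0^xe^{-2\pi ik^2y}\,dy .
\end{equation}
For $k\ne0$ the $k$-th term is at most $1/(\pi k^2)$ in modulus and has period $1$. Hence $\Phi$ is continuous and
\begin{equation}\label{eq:period}
\Phi(x+1)=\Phi(x)+1 .
\end{equation}
The rescaling changes neither dimensions nor H\"older exponents, so it suffices to prove both theorems for $\Phi$. They follow from parts (a) and (b), respectively, of the next estimate.

\begin{prop}\label{prop:chords}
Let $I_j=[a_j,b_j]$, $1\le j\le N$, be subintervals of $[0,1]$ with disjoint interiors, and let
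\[
L=\sum_{j=1}^N|\Phi(b_j)-\Phi(a_j)|.
\]
\begin{enumerate}
\item[(a)] We have $L\le30\,N^{1/4}$.
\item[(b)] If $|I_j|\le h\le1$ for all $j$, then $L\le C_\epsilon\,N^{3/4}h^{1/2-\epsilon}$ for every $0<\epsilon<1/2$, with $C_\epsilon$ depending only on $\epsilon$.
\end{enumerate}
\end{prop}

The tools in the proof are classical. The supremum of $L$ for fixed $N$ is the modulus of variation studied by Chanturiya \cite{Chanturiya}. Writing $L$ as a pairing with a step function is a standard duality, in the spirit of Young \cite{Young}. Estimating a dyadic block of Fourier coefficients by a single translation is the device behind the theorems of Bernstein and Zygmund on absolute convergence \cite[Chapter VI, \S3]{Zygmund}. The fourth moment in (b) is the usual divisor count for squares, and counting large increments by moments is the idea behind the upper bound in the multifractal formalism \cite{JaffardMF}.

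\subsection{Discussion on a lower bound}

We do not improve the lower bound in Theorem~\ref{thm:main}. Lai, Lau and Zhang \cite{LLZ} showed that if the terms of the series are given independent uniform random phases, then the image has dimension exactly $4/3$ almost surely. Our upper bounds hold for every choice of phases (Remark~\ref{rem:weights}), so no argument with this feature can go below $4/3$.

\subsection{Structure of the document}

Section~\ref{sec:dimension} deduces the two theorems from Proposition~\ref{prop:chords}, which is proved in Section~\ref{sec:chords}. The complete proof of Theorem~\ref{thm:main} consists of Subsections~\ref{sec:proofmain} and~\ref{sec:a}.

\section{The Hausdorff dimension}\label{sec:dimension}

Call a set $\delta$-separated if its points are at mutual distances at least $\delta$. If every $\delta$-separated subset of $A\subset\mathbb C$ has at most $M$ points, then $A$ is covered by at most $M$ discs of radius $\delta$, namely those centered at the points of a maximal such subset.

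\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

By continuity and \eqref{eq:period}, the Lipschitz map $z\mapsto\operatorname{Re}z$ sends $\Phi(\mathbb R)$ onto $\mathbb R$. This gives the lower bound.

Let $\Gamma=\Phi([0,1])$. Take a $\delta$-separated subset of $\Gamma$ with $N+1\ge2$ points, and list it as $\Phi(x_0),\dots,\Phi(x_N)$ with $0\le x_0<\dots<x_N\le1$. By Proposition~\ref{prop:chords}(a),
\[
N\delta\le\sum_{j=1}^N|\Phi(x_j)-\Phi(x_{j-1})|\le30\,N^{1/4},
\qquad\text{so}\qquad N\le(30/\delta)^{4/3}.
\]
Thus $\Gamma$ is covered by at most $1+(30/\delta)^{4/3}$ discs of radius $\delta$, and letting $\delta\to0$ gives $\mathcal H^{4/3}(\Gamma)\le60^{4/3}$. Since $\Phi(\mathbb R)$ is the union of the integer translates of $\Gamma$, its dimension is at most $4/3$. \qed

\subsection{Proof of Theorem~\ref{thm:multi}}

The first inequality follows from an inclusion. For the second, \eqref{eq:period} and the countability of $\Phi(\mathbb Z)$ allow us to consider only the image of
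\[
E=\{x\in(0,1):\alpha_\Phi(x)\le\alpha\}.
\]
Fix $\beta>\alpha$ and $0<\epsilon<1/2$. For $n\ge1$, put $h_n=2^{-n}$, $\delta_n=h_n^\beta$ and
\[
E_n=\big\{x\in[0,1]:|\Phi(y)-\Phi(x)|\ge\delta_n\text{ for some }y\in[0,1]\text{ with }|y-x|\le h_n\big\}.
\]
If $x\in E$, then $\Phi\notin C^\beta(x)$, so there are points $y\ne x$ arbitrarily close to $x$ with $|\Phi(y)-\Phi(x)|\ge(2|y-x|)^\beta$. Choosing $n$ with $h_n/2<|y-x|\le h_n$, we see that $x$ lies in $E_n$ for infinitely many $n$.

We now cover $\Phi(E_n)$. Let $\Phi(x_1),\dots,\Phi(x_N)$ be $3\delta_n$-separated, with $x_j\in E_n$. Move from $x_j$ towards the point $y$ given by the definition of $E_n$, and stop at the first $y_j$ such that $|\Phi(y_j)-\Phi(x_j)|=\delta_n$. The interval $I_j$ between $x_j$ and $y_j$ has length at most $h_n$, and $\Phi(I_j)$ lies in the closed disc of radius $\delta_n$ centered at $\Phi(x_j)$. These discs are disjoint, and hence so are the intervals. By Proposition~\ref{prop:chords}(b),
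\[
N\delta_n\le C_\epsilon N^{3/4}h_n^{1/2-\epsilon},
\qquad\text{so}\qquad N\le C_\epsilon^4\,h_n^{2-4\beta-4\epsilon}.
\]
Therefore $\Phi(E_n)$ is covered by at most this many discs of radius $3\delta_n$.

For every $m$, the discs of the generations $n\ge m$ cover $\Phi(E)$. The sum of the $d$-th powers of their diameters is at most
\[
6^dC_\epsilon^4\sum_{n\ge m}2^{-n(\beta d+2-4\beta-4\epsilon)},
\]
which tends to $0$ as $m\to\infty$ if $\beta d>4\beta-2+4\epsilon$. Hence $\dimH\Phi(E)\le(4\beta-2+4\epsilon)/\beta$. Let $\epsilon\to0$ and $\beta\to\alpha$ to finish. \qed

\section{The length of inscribed polygons}\label{sec:chords}

In this section $K$ runs over $1,2,4,8,\dots$, norms are taken on $[0,1]$, and $\widehat g(n)=\int_0^1g(x)e^{-2\pi inx}\,dx$.

\subsection{Proof of Proposition~\ref{prop:chords}(a)}\label{sec:a}

Choose $c_j\in\mathbb C$ with $|c_j|=1$ and $c_j(\Phi(b_j)-\Phi(a_j))\ge0$. Let $g=\sum_jc_j\mathbf 1_{[a_j,b_j)}$ on $[0,1)$, extended with period $1$. By \eqref{eq:Phi},
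\begin{equation}\label{eq:duality}
L=\sum_{k\in\mathbb Z}\widehat g(k^2)=\widehat g(0)+2\sum_KS_K,
\qquad\text{where}\quad S_K=\sum_{K\le k<2K}\widehat g(k^2).
\end{equation}

Given $K$, let $u=1/(5K^2)$ and $g_K(x)=g(x+u)-g(x)$. For $K\le k<2K$ we have $1/5\le k^2u<4/5$, so
\begin{equation}\label{eq:multiplier}
\widehat{g_K}(k^2)=(e^{2\pi ik^2u}-1)\,\widehat g(k^2),
\qquad |e^{2\pi ik^2u}-1|\ge1 .
\end{equation}
Translation by $u$ changes the indicator of $I_j$ on a set of measure at most $2\min(|I_j|,u)$. Thus $\|g_K\|_1\le2\sum_j\min(|I_j|,K^{-2})$, and since $|g_K|\le2$,
\begin{equation}\label{eq:translation}
\|g_K\|_r\le2\Big(\sum_{j=1}^N\min(|I_j|,K^{-2})\Big)^{1/r},\qquad 1\le r<\infty .
\end{equation}
The sum in parentheses is at most $\min(1,N/K^2)$. The Cauchy--Schwarz inequality, \eqref{eq:multiplier} and Parseval's identity now give
\[
|S_K|\le K^{1/2}\,\|g_K\|_2\le2\min\big(K^{1/2},(N/K)^{1/2}\big).
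\]
These bounds decay geometrically on both sides of $K=\sqrt N$, where the minimum equals $N^{1/4}$. Since $|\widehat g(0)|\le1$ and $\sum_{m\ge0}2^{-m/2}<7/2$, we conclude from \eqref{eq:duality} that $L\le1+28N^{1/4}\le30N^{1/4}$. \qed

\subsection{Proof of Proposition~\ref{prop:chords}(b)}

We keep the notation above, and $A\lesssim B$ means $A\le CB$ with $C$ depending only on $\epsilon$. By \eqref{eq:multiplier},
\[
S_K=\int_0^1g_K(x)\,T_K(x)\,dx,
\qquad\text{where}\quad T_K(x)=\sum_{K\le k<2K}\frac{e^{-2\pi ik^2x}}{e^{2\pi ik^2u}-1},
\]
and the coefficients of $T_K$ have modulus at most $1$. By orthogonality, $\|T_K\|_4^4$ is at most the number of integer solutions of
\[
k_1^2-k_2^2=k_3^2-k_4^2,\qquad K\le k_1,k_2,k_3,k_4<2K .
\]
There are $K^2$ solutions with $k_1=k_2$. For any other choice of $(k_1,k_2)$, the number $m=k_1^2-k_2^2$ satisfies $0<|m|<4K^2$, and the pair $(k_3,k_4)$ is determined by the positive divisor $k_3+k_4$ of $m$.

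The number of positive divisors satisfies the standard bound $\tau(|m|)\lesssim|m|^{4\epsilon}$. Indeed, if $|m|=\prod p^{a}$, then $\tau(|m|)\,|m|^{-4\epsilon}=\prod(a+1)p^{-4\epsilon a}$. Each factor is at most $1$ when $p^{4\epsilon}\ge2$, and is bounded uniformly in $a$ for the finitely many remaining primes. It follows that $\|T_K\|_4^4\lesssim K^{2+8\epsilon}$.

H\"older's inequality and \eqref{eq:translation} with $r=4/3$ yield
\[
|S_K|\le\|g_K\|_{4/3}\,\|T_K\|_4\lesssim N^{3/4}\min\big(h^{3/4}K^{1/2+2\epsilon},\,K^{-1+2\epsilon}\big).
\]
These bounds decay geometrically on both sides of $K=h^{-1/2}$, where the minimum equals $h^{1/2-\epsilon}$. Hence $\sum_K|S_K|\lesssim N^{3/4}h^{1/2-\epsilon}$. Finally, $|\widehat g(0)|\le\min(1,Nh)\le(Nh)^{3/4}\le N^{3/4}h^{1/2-\epsilon}$, and \eqref{eq:duality} completes the proof. \qed

\begin{rem}\label{rem:weights}
Multiply the $k$-th term of \eqref{eq:Phi} by any $w_k\in\mathbb C$ with $|w_k|\le1$. The constant $1$ in \eqref{eq:period} becomes $w_0$, the term $\widehat g(0)$ in \eqref{eq:duality} is multiplied by $w_0$, and the $k$-th terms of $S_K$ and $T_K$ are multiplied by $(w_k+w_{-k})/2$. None of the estimates changes, so the upper bounds in both theorems hold for the new function. The choice $w_k=e^{2\pi ikx_0}$ covers, for every real $x_0$, the trajectories associated with the generalized Riemann functions of \cite{BENV}.
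\end{rem}

\begin{rem}
Applied to the $j$ longest chords, Proposition~\ref{prop:chords}(a) shows that the $j$-th longest chord of any partition of $[0,1]$ has length at most $30\,j^{-3/4}$. This is a weak-type estimate at the exponent $4/3$. It contains Lind's result \cite{Lind} that the $p$-variation is finite for every $p>4/3$.
\end{rem}

\end{document}
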